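\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\bb}{\mathrm{b}}

\title{Packing triangles of a single colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Gruslys and Letzter, conjectured by Erd\H{o}s, states that every red--blue colouring of $K_n$
has $n^2/12-o(n^2)$ edge-disjoint monochromatic triangles.
Jacobson conjectured that one can find $n^2/20-o(n^2)$ such triangles all having the same colour.
Their work gives $(1/24+c)n^2$ for this problem, with an unspecified $c>0$.
We prove the bound $3n^2/68-o(n^2)$, where $68/3<22.7$, for all colourings,
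and we prove Jacobson's conjecture for vertex-transitive colourings, where it is sharp.
The general conjecture remains open.
Our proofs use no computer assistance. They combine
(a) classifying edges by their weights in optimal fractional covers of both colours,
and (b) showing that nearly all edges of weight zero have the same colour when the covers are light.
\end{abstract}

\section{Introduction}

Once Ramsey's theorem guarantees a monochromatic copy of a graph, it is natural to ask how many copies there must be.
For triangles, Goodman~\cite{Goodman} showed that about a quarter of all triples are monochromatic
in any two-colouring of a large complete graph.
Erd\H{o}s, Faudree and Ordman (see~\cite{Erdos}) asked for the corresponding bounds when the triangles must be edge-disjoint.
Their problem has two versions, according to whether or not triangles of both colours may be used.
This paper is about the version in which only one colour is allowed.

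Throughout, a \defn{colouring} of $K_n$ is a partition of its edges into a red graph $G_\rr$ and a blue graph $G_\bb$.
For a graph $G$, we write $e(G)$ for its number of edges and $\nu(G)$ for the largest number of edge-disjoint triangles in $G$.
The version with both colours was solved by Gruslys and Letzter~\cite{GL}.
Their bound is attained when one colour class is a balanced complete bipartite graph.

\begin{theorem}[Gruslys--Letzter]\label{thm:GL}
  Every colouring of $K_n$ satisfies $\nu(G_\rr)+\nu(G_\bb)\ge n^2/12-o(n^2)$.
\end{theorem}

\subsection{Main results}

In the extremal example for Theorem~\ref{thm:GL}, all monochromatic triangles have the same colour.
For the single-colour problem there is a better construction.
Start with the colouring of $K_5$ in which both colour classes are $5$-cycles, and blow up each vertex to a part of size $n/5$.
Divide each part into two equal halves, and use blue inside the halves and red between the two halves of a part.
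Every monochromatic triangle uses an edge inside a part, and each colour has at most $n^2/20$ such edges.
Jacobson (see~\cite{EFGJL}) conjectured that this value is asymptotically optimal.

\begin{conjecture}[Jacobson]\label{conj:J}
  Every colouring of $K_n$ satisfies $\max\{\nu(G_\rr),\nu(G_\bb)\}\ge n^2/20-o(n^2)$.
\end{conjecture}

Taking the more popular colour in Theorem~\ref{thm:GL} gives $n^2/24-o(n^2)$.
Gruslys and Letzter~\cite[Theorem~1.3]{GL} also proved that near equality in Theorem~\ref{thm:GL}
forces one colour class to be nearly bipartite.
This improves $1/24$ to $1/24+c$ for an unspecified $c>0$, and we know of no better previous bound.
We do not prove Conjecture~\ref{conj:J} in full, but we obtain the following explicit improvement.

\begin{theorem}\label{thm:main}
  Every colouring of $K_n$ contains $3n^2/68-o(n^2)$ edge-disjoint monochromatic triangles of the same colour.
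\end{theorem}

We deduce this from a stability result with linear dependence:
if a colouring is nearly extremal for Theorem~\ref{thm:GL}, then a single colour supplies nearly all the triangles.

\begin{theorem}\label{thm:stability}
  For every $\eta>0$ there exists $n_0$ such that the following holds for all $n\ge n_0$ and all real $\Delta$.
  If a colouring of $K_n$ satisfies $\nu(G_\rr)+\nu(G_\bb)\le n^2/12+\Delta$, then
  \[
    \max\{\nu(G_\rr),\nu(G_\bb)\}\ge n^2/12-8\Delta-\eta n^2.
  \]
\end{theorem}

The construction above, with $\Delta=n^2/60$, shows that the coefficient $8$ cannot be reduced below $2$.

\subsection{Vertex-transitive colourings}

A colouring is \defn{vertex-transitive} if its colour-preserving automorphisms act transitively on the vertices.
This class contains all circulant colourings, and more generally all those in which $G_\rr$ is a Cayley graph.
Here we obtain the conjectured constant.

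\begin{theorem}\label{thm:transitive}
  Every vertex-transitive colouring of $K_n$ contains $n^2/20-o(n^2)$ edge-disjoint monochromatic triangles of the same colour.
\end{theorem}

When $10\mid n$, the construction preceding Conjecture~\ref{conj:J} is vertex-transitive,
so Theorem~\ref{thm:transitive} is asymptotically sharp.

\subsection{Related work and motivation for the proof}

For the problem with both colours, Erd\H{o}s, Faudree, Gould, Jacobson and Lehel~\cite{EFGJL}
obtained $3n^2/55-o(n^2)$ triangles.
Keevash and Sudakov~\cite{KS} improved this to $n^2/12.89-o(n^2)$,
using the theorem of Haxell and R\"odl~\cite{HR} to pass to fractional packings.
Tyomkyn~\cite{Tyomkyn} proved Theorem~\ref{thm:GL} when one colour class is triangle-free.
The proofs in~\cite{KS,Tyomkyn,GL} relate colourings of $K_n$ to colourings of $K_{n-1}$ by deleting a vertex,
and treat small $n$ by computer.
We also delete vertices, but we use the dual linear program to choose them.
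Fractional covers have recently been combined with symmetrisation, by Balogh and Wigal~\cite{BW} and by He and Ma~\cite{HM},
to prove sharp linear inequalities for clique packings.

A linear inequality in $\nu(G_\rr)$ and $\nu(G_\bb)$ cannot improve on $n^2/24$.
Indeed, it would hold asymptotically at $(n^2/12,0)$ and at $(0,n^2/12)$, and so also at their midpoint.
At some stage the proof must therefore choose a colour.

We make this choice by looking at the edges of weight zero.
Take a minimum fractional triangle cover in each colour,
and classify the edges according to whether their weight is $0$, $1$, or strictly between.
Complementary slackness shows that, if the covers are light, then the zero edges have density close to $1/2$ or more.
This use of complementary slackness follows work of Krivelevich~\cite{Krivelevich} and Yuster~\cite{Yuster} on Tuza's conjecture.

The two colours interact through the following observation.
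If two vertices are joined by a red path of two zero edges and also by a blue path of two zero edges,
then the edge between them has weight $1$, whatever its colour.
Thus mixing the colours among the zero edges creates edges of weight $1$.
In Section~\ref{sec:separation} we show that, if there are few such edges, then one colour accounts for most zero edges.
If this colour is blue, then the neighbourhoods in the blue zero graph span many red edges of positive weight,
and these give a large red packing.

It remains to bound the number of edges of weight $1$, which we do in Section~\ref{sec:covers}.
The obstruction is the blow-up of the pentagon, where the zero edges can form a complete $5$-partite graph.
We show that even one $K_4$ of zero edges yields a vertex of weighted degree about $n/5$, which we can afford to delete.
When there is no such $K_4$, the required bound follows from the fact that every colouring of $K_6$ has two monochromatic triangles.

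\section{Preliminaries}\label{sec:prelim}

A \defn{fractional packing} of a graph $G$ gives nonnegative weights to its triangles,
so that the triangles through any edge have total weight at most $1$.
The largest possible total weight is denoted by $\nu^*(G)$.
A \defn{fractional cover} gives nonnegative weights to the edges, so that every triangle has total weight at least $1$.
By LP duality, the least total weight of a fractional cover is $\nu^*(G)$.
The next theorem allows us to work with $\nu^*$ throughout.

\begin{theorem}[Haxell--R\"odl~\cite{HR}]\label{thm:HR}
  For every $\eta>0$ there exists $n_0$ such that every graph $G$ on $n\ge n_0$ vertices satisfies
  $\nu(G)\ge\nu^*(G)-\eta n^2$.
\end{theorem}

We also use three classical facts.
By Mantel's theorem, a triangle-free graph on $m$ vertices has at most $m^2/4$ edges.
By Goodman's theorem~\cite{Goodman}, every colouring of $K_6$ has at least two monochromatic triangles.
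By the Caro--Wei inequality (see, e.g.,~\cite{AS}), every graph has an independent set of size at least $\sum_v 1/(d(v)+1)$.

An \defn{optimal cover} of a colouring is a function $w:E(K_n)\to[0,1]$
whose restrictions to $G_\rr$ and $G_\bb$ are minimum fractional covers.
One always exists, as a minimum cover has no weight above $1$.
Write $d_w(v)=\sum_{u\ne v}w(uv)$.
We partition $K_n$ into the spanning graphs
\[
  Z=\{e:w(e)=0\},\qquad P=\{e:0<w(e)<1\},\qquad F=\{e:w(e)=1\}.
\]
The red and blue parts of $P$ and $F$ are denoted by $P_\rr,P_\bb,F_\rr,F_\bb$,
and those of $Z$ by $R$ and $B$.
If a monochromatic triangle has two edges in $Z$, then its third edge is in $F$.
In particular, $R$ and $B$ are triangle-free, and
\begin{equation}\label{eq:forced}
  \text{if $x\ne y$ have a common $R$-neighbour and a common $B$-neighbour, then $xy\in F$.}
\end{equation}

Our first lemma bounds the packing numbers in terms of this partition.

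\begin{lemma}\label{lem:slack}
  For every optimal cover and each $j\in\{\rr,\bb\}$, we have $3\nu^*(G_j)\ge e(P_j)+3e(F_j)$.
  Consequently,
  \begin{equation}\label{eq:slack}
    3\nu^*(G_\rr)+3\nu^*(G_\bb)\ge\binom n2-e(Z)+2e(F).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\phi$ be a maximum fractional packing of $G_j$.
  By complementary slackness, $\sum_{T\ni e}\phi(T)=1$ for each $e\in P_j\cup F_j$,
  and each triangle $T$ with $\phi(T)>0$ has $w$-weight exactly $1$.
  Such a triangle either avoids $F$, or has one edge in $F$ and two in $Z$.
  Hence
  \[
    e(P_j)+3e(F_j)=\sum_T\phi(T)\bigl(|T\cap P|+3|T\cap F|\bigr)\le 3\nu^*(G_j).
  \]
  Adding over the two colours gives \eqref{eq:slack}.
\end{proof}

The second lemma converts blue edges of weight zero into edges of positive weight.
It also holds with the colours exchanged.

\begin{lemma}\label{lem:convert}
  Every optimal cover has the following properties.
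  \begin{enumerate}
    \item[(i)] If $X$ is a nonempty vertex set in which any two vertices have a common $B$-neighbour,
    then some $v\in X$ satisfies $|X|\le d_{P_\rr[X]}(v)+2d_{F[X]}(v)+2$.
    \item[(ii)] $e(B)\le e(P_\rr)+2e(F)+2n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (i), note that every blue edge inside $X$ is in $F$, so every edge inside $X$ is in $R\cup P_\rr\cup F$.
  Let $v$ have maximum degree in $F[X]$.
  By \eqref{eq:forced}, the $R$-neighbours of $v$ in $X$ form a clique of $F$, so there are at most $d_{F[X]}(v)+1$ of them.
  Counting $v$ and its three kinds of neighbours proves (i).

  For (ii), we delete vertices one at a time until no edge of $B$ remains.
  At each step, apply (i) to a largest $B$-neighbourhood in the remaining graph.
  This gives a vertex $v$ with $d_B(v)\le d_{P_\rr}(v)+2d_F(v)+2$, where degrees are taken in the remaining graph.
  We delete $v$. Summing these inequalities proves (ii).
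\end{proof}

\section{Fractional covers}\label{sec:covers}

The aim of this section is the following alternative.
Its first outcome will give an induction step.
Its second outcome, together with \eqref{eq:slack}, will bound $e(F)$.

\begin{theorem}\label{thm:alternative}
  For every optimal cover $w$ of a colouring of $K_n$, either some vertex $v$ has $d_w(v)\ge(n-5)/5$, or
  \[
    e(Z)\le n^2/4+e(F)+2n.
  \]
\end{theorem}

The two outcomes correspond to the presence or absence of a $K_4$ in $Z$.

\begin{lemma}\label{lem:K4}
  If $Z$ contains a $K_4$, then some vertex $v$ has $d_w(v)\ge(n-5)/5$.
\end{lemma}

\begin{proof}
  Let $K$ be the vertex set of this $K_4$.
  For $v\notin K$, put $c(v)=\sum_{x\in K}w(vx)$, and call $v$ \defn{light} if $c(v)<1$.
  If there are no light vertices, then $\sum_{x\in K}d_w(x)\ge n-4$, and we are done.

  If $v$ is light, then $K\cup\{v\}$ has total weight less than $1$, so it contains no monochromatic triangle.
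  In such a colouring of $K_5$, each vertex has exactly two edges of each colour.
  Thus the colours of the edges from $v$ to $K$ are determined by the colouring of $K$.
  In other words, all light vertices have the same two red neighbours and the same two blue neighbours in $K$.

  Choose a light vertex $u$ minimising $c(u)$.
  For any other light vertex $v$, the edge $uv$ forms a monochromatic triangle with each of two vertices of $K$.
  Adding the two cover inequalities gives
  \[
    2\le 2w(uv)+c(u)+c(v)\le 2\bigl(w(uv)+c(v)\bigr).
  \]
  Hence every vertex outside $K\cup\{u\}$, light or not, sends weight at least $1$ to this set.
  The weighted degrees of its five vertices therefore sum to at least $n-5$.
\end{proof}

\begin{lemma}\label{lem:K4free}
  Suppose that $Z$ is $K_4$-free.
  Then every nonempty vertex set $U$ contains a vertex $v$ with $d_{Z[U]}(v)-d_{F[U]}(v)\le|U|/2+1$.
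\end{lemma}

\begin{proof}
  For $x,y\in U$, let $\sigma(x,y)$ be $0$ if $xy\in Z$, $1$ if $xy\in P$, and $2$ if $xy\in F$ or $x=y$.
  For a multiset $M$ of vertices of $U$, put $\sigma(x,M)=\sum_{y\in M}\sigma(x,y)$.
  We have
  \[
    \sigma(v,U)=|U|+1-d_{Z[U]}(v)+d_{F[U]}(v).
  \]
  It suffices to find a nonempty multiset $M$ such that $\sigma(x,M)\ge|M|/2$ for every $x\in U$,
  as then some $v\in M$ has $\sigma(v,U)\ge|U|/2$.

  Let $M_0$ be a multiset of size $4$ minimising the sum of $\sigma$ over its six pairs.
  We may assume that some $x_0\in U$ has $\sigma(x_0,M_0)\le1$, as otherwise we take $M=M_0$.
  Add $x_0$ to $M_0$.
  By minimality, each of the five elements has total $\sigma$-value at most $1$ to the other four.
  Thus they are distinct, they span no edge of $F$, and the edges of $P$ between them form a matching.
  Since $Z$ is $K_4$-free, this matching has two edges, say $aa'$ and $bb'$.
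  Let $c$ be the fifth vertex.

  We claim that $M=\{a,a',b,b',c,c\}$ has the required property.
  Suppose that $\sigma(x,M)\le2$.
  Then $x\notin M$ and $\sigma(x,c)\le1$.
  If $xc\in P$, then $x$ is joined in $Z$ to all of $a,a',b,b'$.
  If $xc\in Z$, then $x$ cannot have a $Z$-neighbour in both $\{a,a'\}$ and $\{b,b'\}$, since $Z$ is $K_4$-free.
  In this case we may assume that $xa,xa'\in P$ and $xb,xb'\in Z$.

  In both cases the six vertices $x,a,a',b,b',c$ span no edge of $F$,
  so every monochromatic triangle among them has at least two edges in $P$.
  However, their edges in $P$ form either a perfect matching, or a triangle and a disjoint edge.
  They therefore contain at most one monochromatic triangle, contrary to Goodman's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternative}]
  By Lemma~\ref{lem:K4}, we may assume that $Z$ is $K_4$-free.
  Deleting the vertices one at a time according to Lemma~\ref{lem:K4free} gives
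  \[
    e(Z)-e(F)\le\sum_{k=1}^n(k/2+1)\le n^2/4+2n.\qedhere
  \]
\end{proof}

\section{Separating the colours}\label{sec:separation}

We now turn to the step that chooses a colour.
Weights play no role here: in this section, $R$ and $B$ are any two edge-disjoint triangle-free graphs on a common $n$-element vertex set.
Two vertices, possibly equal, are \defn{linked} if they have a common $R$-neighbour and a common $B$-neighbour.
Let $\ell(x)$ be the number of vertices linked to $x$,
and let $\lambda(R,B)$ be the number of unordered linked pairs, including pairs of equal vertices.
Thus $\sum_x\ell(x)\le2\lambda(R,B)$.
A vertex is \defn{mixed} if it meets edges of both $R$ and $B$, or equivalently if it is linked to itself.

\begin{theorem}[Colour separation]\label{thm:separation}
  Suppose that $\lambda(R,B)\le g\le t\le n^2/68$ and
  \[
    e(R)+e(B)\ge n^2/4+n+2g-t.
  \]
  Then $\min\{e(R),e(B)\}\le 7t$.
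\end{theorem}

The proof has two steps.
The first finds a large set on which one of the graphs has high minimum degree.

\begin{lemma}\label{lem:core}
  There is a set $U$, of size $m\ge0$ say, such that all degrees in one of $R[U]$ and $B[U]$ exceed $3m/8$, and
  \[
    \frac{m^2}{16}\ge e(R)+e(B)-\frac83\lambda(R,B)-\frac38\binom{n+1}{2}.
  \]
\end{lemma}

\begin{proof}
  For a vertex set $U$ and spanning subgraphs $R'$ of $R[U]$ and $B'$ of $B[U]$, put
  \[
    \Psi(U,R',B')=e(R')+e(B')-\frac83\lambda(R',B')-\frac38\binom{|U|+1}{2}.
  \]
  Choose a triple maximising $\Psi$ and, subject to this, minimising $|U|+e(R')+e(B')$.
  Put $m=|U|$.
  For the rest of the proof, links, mixed vertices and $\ell$ refer to $R'$ and $B'$,
  while $d(x)$ and $N(x)$ refer to $R'\cup B'$.

  Deleting a vertex $x$ destroys at least $\ell(x)$ linked pairs and creates none.
  The same holds if we delete only the edges of $R'$ at $x$, or only the edges of $B'$ at $x$.
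  By our choice of triple,
  \begin{align}
    d(x)&>\tfrac38m+\tfrac83\ell(x) &&\text{for every $x\in U$,}\label{eq:degree}\\
    \min\{d_{R'}(x),d_{B'}(x)\}&>\tfrac83\ell(x) &&\text{for every mixed $x$.}\label{eq:mixed}
  \end{align}
  It suffices to show that one of $R'$ and $B'$ has no edges.
  The degree condition then follows from \eqref{eq:degree},
  and Mantel's theorem bounds the maximum of $\Psi$ by $m^2/4-3m^2/16=m^2/16$.
  Suppose, then, that both graphs have edges.

  We first record two bounds on links.
  As $R'$ and $B'$ are triangle-free, no vertex linked to $x$ lies in $N(x)$, so $d(x)+\ell(x)\le m$.
  By \eqref{eq:mixed}, every mixed $x$ therefore has $\ell(x)<3m/19$.
  For any $u,v\in U$, the vertices of $N_{R'}(u)\cap N_{B'}(v)$ are mixed and pairwise linked.
  Hence
  \begin{equation}\label{eq:clique}
    |N_{R'}(u)\cap N_{B'}(v)|\le\ell(x)<\frac{3m}{19}\qquad\text{for every $x\in N_{R'}(u)\cap N_{B'}(v)$.}
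  \end{equation}
  Writing $M$ for the set of mixed vertices, we deduce that, for every $u\in U$,
  \begin{equation}\label{eq:row}
    \sum_{x\in N_{R'}(u)\cap M}\frac{d_{B'}(x)}{\ell(x)}
    =\sum_{v\in U}\ \sum_{x\in N_{R'}(u)\cap N_{B'}(v)}\frac1{\ell(x)}\le m.
  \end{equation}

  By \eqref{eq:degree}, no vertex is isolated.
  Call a vertex \defn{red} if all its edges are in $R'$, and \defn{blue} if all its edges are in $B'$.
  We claim that there is a red vertex.
  Otherwise both ends of every edge of $R'$ are mixed, so $M\ne\emptyset$, and summing \eqref{eq:row} over $u\in M$ gives
  \[
    \sum_{x\in M}\frac{d_{R'}(x)d_{B'}(x)}{\ell(x)}\le|M|m.
  \]
  On the other hand, for $x\in M$, inequalities \eqref{eq:mixed} and \eqref{eq:degree} give
  \[
    d_{R'}(x)d_{B'}(x)>\tfrac83\ell(x)\bigl(d(x)-\tfrac83\ell(x)\bigr)>\ell(x)m.
  \]
  This contradiction proves the claim.

  Let $u$ be a red vertex.
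  Each term on the left of \eqref{eq:row} exceeds $8/3$, so $u$ has fewer than $3m/8$ mixed neighbours.
  By \eqref{eq:degree}, it is therefore adjacent to another red vertex $u'$.
  By symmetry, there are also adjacent blue vertices $v$ and $v'$.
  The sets $N(u)$ and $N(u')$ are disjoint, so their union has more than $3m/4$ vertices.
  The same holds for $N(v)$ and $N(v')$, so the two unions share more than $m/2$ vertices.
  After relabelling, we may assume that $K=N(u)\cap N(v)$ has size greater than $m/8$.

  Fix $x\in K$.
  By triangle-freeness, the neighbours of $x$ in $N(u)$ lie in $N_{R'}(u)\cap N_{B'}(x)$,
  and those in $N(v)$ lie in $N_{R'}(x)\cap N_{B'}(v)$.
  Fewer than $m/4+|K|$ vertices of $U$ lie outside $N(u)\cup N(v)$.
  Thus \eqref{eq:degree} and \eqref{eq:clique} give
  \[
    \frac{3m}{8}+\frac83|K|<d(x)<\frac m4+|K|+\frac{6m}{19}.
  \]
  It follows that $6m/19>m/8+5|K|/3>m/3$, a contradiction.
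\end{proof}

The second step shows that such a set limits the size of the other graph.

\begin{lemma}\label{lem:minority}
  Suppose that $\lambda(R,B)\le t$, and that all degrees in $B[U]$ exceed $|U|/3$.
  Put $h=n-|U|$. Then
  \[
    e(R)\le 2t+2h\sqrt t+h^2/4.
  \]
\end{lemma}

\begin{proof}
  For any vertex $y$, put $N_y=N_R(y)\cap U$.
  Every vertex of $N_y$ is mixed.
  Among any three of them, two have a common $B$-neighbour, and so are linked.
  Apply the Caro--Wei inequality to the graph of linked pairs of distinct vertices of $N_y$.
  As $x$ has degree at most $\ell(x)-1$ in this graph, we obtain
  \begin{equation}\label{eq:CW}
    \sum_{x\in N_y}\frac1{\ell(x)}\le2.
  \end{equation}

  For the edges inside $U$, this gives
  \[
    2e(R[U])\le\sum_{xy\in R[U]}\left(\frac{\ell(y)}{\ell(x)}+\frac{\ell(x)}{\ell(y)}\right)
    =\sum_{y\in U}\ell(y)\sum_{x\in N_y}\frac1{\ell(x)}\le 4t.
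  \]
  For $y\notin U$, the Cauchy--Schwarz inequality and \eqref{eq:CW} give $|N_y|^2\le2\sum_{x\in N_y}\ell(x)\le4t$.
  Hence at most $2h\sqrt t$ edges of $R$ have exactly one end in $U$.
  Finally, at most $h^2/4$ edges of $R$ avoid $U$, by Mantel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
  Take $U$ and $m$ from Lemma~\ref{lem:core}.
  By symmetry, we may assume that its degree condition holds for $B[U]$.
  Our hypotheses give
  \[
    \frac{m^2}{16}\ge\frac{n^2}{16}-t-\frac23g\ge\frac{n^2}{16}-\frac53t.
  \]
  Thus $n^2-m^2\le80t/3\le20n^2/51$, and in particular $m\ge7n/9$.
  Using $t\le n^2/68$ again, we have
  \[
    h=n-m=\frac{n^2-m^2}{n+m}\le\frac{15t}{n}\le2\sqrt t.
  \]
  Lemma~\ref{lem:minority} now gives $e(R)\le2t+4t+t=7t$.
\end{proof}

\section{Proofs of the main theorems}

For a colouring $\chi$ with colour classes $G_\rr$ and $G_\bb$, put
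\[
  S(\chi)=\nu^*(G_\rr)+\nu^*(G_\bb),\qquad
  \Lambda(\chi)=8S(\chi)+\max\{\nu^*(G_\rr),\nu^*(G_\bb)\}.
\]
Theorems~\ref{thm:main} and~\ref{thm:stability} both follow from the next inequality.

\begin{theorem}\label{thm:fractional}
  Every colouring $\chi$ of $K_n$ satisfies $\Lambda(\chi)\ge3n^2/4-12n$.
\end{theorem}

\begin{proof}
  We use induction on $n$, the case $n=1$ being trivial.
  Fix an optimal cover $w$.
  Suppose first that some vertex $v$ has $d_w(v)\ge(n-5)/5$.
  Let $\chi-v$ be the colouring obtained by deleting $v$.
  The restriction of $w$ covers both of its colour classes, so $S(\chi-v)\le S(\chi)-d_w(v)$.
  Also, deleting $v$ does not increase either packing number.
  By induction,
  \[
    \Lambda(\chi)\ge\Lambda(\chi-v)+8d_w(v)\ge\frac34(n-1)^2-12(n-1)+\frac85(n-5)\ge\frac34n^2-12n.
  \]

  We may therefore assume the second outcome of Theorem~\ref{thm:alternative}.
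  Put
  \[
    g=e(F)+n,\qquad t=3S(\chi)-n^2/4+4n.
  \]
  By \eqref{eq:forced}, we have $\lambda(R,B)\le g$.
  By \eqref{eq:slack} and Theorem~\ref{thm:alternative},
  \begin{equation}\label{eq:sandwich}
    n^2/4+n+2g-t\le e(Z)\le n^2/4+n+g,
  \end{equation}
  so $g\le t$.
  If $t\ge n^2/68$, then
  \[
    \Lambda(\chi)\ge\frac{17}2S(\chi)\ge\frac{17}6\left(\frac{n^2}4+\frac{n^2}{68}-4n\right)\ge\frac34n^2-12n.
  \]
  Otherwise Theorem~\ref{thm:separation} applies, and we may assume that $e(R)\le7t$.
  Lemma~\ref{lem:slack}, Lemma~\ref{lem:convert}(ii) and \eqref{eq:sandwich} give
  \[
    3\nu^*(G_\rr)\ge e(P_\rr)\ge e(B)-2g\ge e(Z)-7t-2g\ge n^2/4-8t.
  \]
  Hence
  \[
    3\Lambda(\chi)\ge8\left(\frac{n^2}4+t-4n\right)+\frac{n^2}4-8t=\frac94n^2-32n,
  \]
  which is more than we need.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:stability}]
  Fix $\eta>0$, and apply Theorem~\ref{thm:HR} to both colour classes with $\eta/17$ in place of $\eta$.
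  For large $n$, Theorem~\ref{thm:fractional} gives
  \[
    8\bigl(\nu(G_\rr)+\nu(G_\bb)\bigr)+\max\{\nu(G_\rr),\nu(G_\bb)\}\ge\frac34n^2-\eta n^2-12n.
  \]
  As $\eta$ is arbitrary and $3/4-8/12=1/12$, this proves Theorem~\ref{thm:stability}.
  The left-hand side is at most $17\max\{\nu(G_\rr),\nu(G_\bb)\}$, which proves Theorem~\ref{thm:main}.
\end{proof}

For vertex-transitive colourings, we can make all the graphs defined by the cover regular.
This permits a sharper separation of the colours, after which we apply the following theorem.

\begin{theorem}[Andr\'asfai--Erd\H{o}s--S\'os~\cite{AES}]\label{thm:AES}
  Every triangle-free graph on $n$ vertices with minimum degree greater than $2n/5$ is bipartite.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
  By Theorem~\ref{thm:HR}, it suffices to rule out a vertex-transitive colouring $\chi$
  in which both $\nu^*(G_\rr)$ and $\nu^*(G_\bb)$ are less than $n^2/20-n$.
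  Averaging an optimal cover of $\chi$ over the automorphism group gives an invariant optimal cover $w$.
  Every vertex then has weighted degree $2S(\chi)/n<n/5-4$.
  The graphs $R$, $B$ and $F$ are regular; denote their degrees by $r$, $b$ and $f-1$.
  Dividing \eqref{eq:slack} by $n/2$ gives
  \begin{equation}\label{eq:regular}
    r+b>2n/5+2f.
  \end{equation}

  A triangle of $Z$ has either exactly two red edges or exactly two blue edges.
  We claim that one of these types does not occur.
  Otherwise, by transitivity, there are triangles $xaa'$ and $xcc'$ with $xa,xa',cc'\in R$ and $xc,xc',aa'\in B$.
  Consider any vertex $y$ other than these five.
  If $yx$ is red, then one of $yxa$, $yxa'$ and $yaa'$ is monochromatic.
  If $yx$ is blue, then one of $yxc$, $yxc'$ and $ycc'$ is monochromatic.
  In either case $y$ sends weight at least $1$ to the five vertices.
  One of them therefore has weighted degree at least $n/5-1$, a contradiction.

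  Assume without loss of generality that $r\le b$.
  We next show that $b>2n/5$.
  Suppose not, and fix a vertex $u$.
  By \eqref{eq:regular}, we have $r>2f$, so we can greedily choose three vertices of $N_R(u)$ spanning no edge of $F$.
  By \eqref{eq:forced}, their $B$-neighbourhoods are disjoint.
  Thus $b\le n/3$, and so $r>r_0:=n/15+2f$.

  Now count the $rb$ pairs $(x,y)$ with $ux\in R$ and $xy\in B$.
  By \eqref{eq:forced}, each $y$ occurs in at most $f$ of them.
  As one type of triangle is missing from $Z$, either no $y\in N_R(u)$ occurs, or no $y\in N_B(u)$ occurs.
  Hence $rb\le f(n-r)$, that is, $r(b+f)\le fn$.
  However, both $r$ and $b+f$ exceed $r_0$, and their sum exceeds $r_0+n/3+f$ by \eqref{eq:regular}.
  This gives the contradiction
  \[
    r(b+f)>r_0\left(\frac n3+f\right)=fn+2\left(f-\frac n{15}\right)^2+\frac{n^2}{75}>fn.
  \]

  Thus $b>2n/5$, and $B$ is bipartite by Theorem~\ref{thm:AES}.
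  Since $B$ is regular, its parts have size $n/2$, so any two vertices in the same part have a common $B$-neighbour.
  By Lemma~\ref{lem:convert}(i) and transitivity, every vertex $v$ satisfies $d_{P_\rr}(v)+2d_F(v)\ge n/2-2$.
  Finally, Lemma~\ref{lem:slack} gives
  \[
    3\nu^*(G_\rr)+2\nu^*(G_\bb)\ge e(P_\rr)+2e(F)\ge n^2/4-n,
  \]
  whereas we assumed that the left-hand side is less than $n^2/4-5n$.
\end{proof}

\section{Concluding remarks}

The induction step in Theorem~\ref{thm:fractional} would still work with the coefficient $8$ replaced by $5$,
which corresponds to the bound $n^2/22$.
The additional loss in our result comes from separating the colours.
To go beyond $n^2/22$ by this approach, one would also need to control how the weight at a deleted vertex is divided between red and blue.

A further difficulty in Conjecture~\ref{conj:J} is that a quite different colouring comes close to the conjectured value.
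Take disjoint sets $A_1,A_2$ of size $\alpha n/2$ and $C$ of size $(1-\alpha)n$.
Use red inside $C$ and between $A_1$ and $A_2$, and blue elsewhere.
Every red triangle lies in $C$, and every blue triangle has an edge inside $A_1$ or $A_2$.
Thus
\[
  \nu(G_\rr)\le(1-\alpha)^2n^2/6\qquad\text{and}\qquad\nu(G_\bb)\le\alpha^2n^2/4.
\]
For $\alpha=\sqrt6-2$, both bounds equal $n^2/(10+4\sqrt6)\approx n^2/19.8$.

We nevertheless expect that the blow-up of the pentagon determines the best coefficient in Theorem~\ref{thm:stability}.
The following statement would imply both Theorem~\ref{thm:GL} and Conjecture~\ref{conj:J}.

\begin{conjecture}
  Every colouring of $K_n$ with $\nu(G_\rr)\ge\nu(G_\bb)$ satisfies
  \[
    3\nu(G_\rr)+2\nu(G_\bb)\ge n^2/4-o(n^2).
  \]
\end{conjecture}

\end{document}
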